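\documentclass[amsmath,amssymb,reprint,notitlepage,aps,prl,twocolumn]{revtex4-1}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\cb}{\bar\chi}
\newcommand{\eps}{\epsilon}
\newcommand{\Pf}{\mathrm{Pf}\,}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}
\title{Metastable cosmic strings from SO(10) with a single adjoint Higgs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Supersymmetric SO(10) models with small representations and natural doublet-triplet splitting have been thought to need two adjoint Higgs fields if they are to produce the metastable cosmic strings suggested by pulsar timing arrays (PTAs). In this work, we show that one adjoint, the smallest possible number, is enough. We add to the known single-adjoint model a singlet coupled to the Pfaffian of the adjoint. The Dimopoulos-Wilczek vacuum remains exact, but its missing VEV is switched on during inflation and inside the strings. In the effective theory below the GUT scale, we prove that for a small singlet coupling the strings are protected by an energy barrier much larger than their tension, although the vacuum manifold is simply connected. We also derive an explicit stability condition for the string core and, at leading logarithmic order, the decay exponent. The exponent preferred by PTAs is estimated to occur when a dimensionless combination of couplings is of order one.
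\end{abstract}

\maketitle

\textbf{Introduction:--}
Pulsar timing arrays (PTAs) have reported evidence for a gravitational wave (GW) background at nanohertz frequencies~\cite{PTA}. Its spectrum is fitted well~\cite{NG} by a network of metastable cosmic strings (CSs), which break by nucleating monopole pairs~\cite{PV,BDS}. Such strings require a particular pattern of symmetry breaking, so the signal may discriminate between Grand Unified Theories (GUTs).

Antusch, Hinze, Saad and Steiner~\cite{AHSS} applied this idea to supersymmetric (SUSY) SO(10) with no representation larger than the adjoint. They required hybrid inflation, and doublet-triplet splitting (DTS) through the missing vacuum expectation value (VEV) of Dimopoulos and Wilczek (DW)~\cite{DW}. Of their three model classes, only the one with two adjoints gave metastable CSs. The detailed study~\cite{AHS} identifies two adjoints as the minimal choice, and Ref.~\cite{SS} also adds a second adjoint to obtain strings.

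The obstruction is easy to state. The DW mechanism needs the $I_{3R}$ component of a $B-L$ adjoint to vanish. The last breaking step is then $SU(2)_R\times U(1)_{B-L}\to U(1)_Y$, with vacuum manifold $S^3$. Its embedded strings are stable only for a mixing angle with $\sin^2\theta$ close to one~\cite{JPV}. That is the regime used in Ref.~\cite{IKT}, whereas SO(10) gives $3/5$. Even with an additional adjoint VEV, stability is not automatic. Numerical studies of an $SU(2)$ model find classical instabilities in part of the PTA region~\cite{BGM,cores}, and sizable corrections to the decay rate~\cite{Chitose,DH}.

In this work, we use the fact that DTS constrains the adjoint only in the vacuum, while a string needs the $I_{3R}$ component only in its core. We construct a single-adjoint model that meets both requirements, and we prove that its strings are classically stable at small coupling. Relative to the model of Refs.~\cite{AHSS,AHS}, it has one adjoint, one $16_H+\overline{16}_H$ pair and one singlet fewer. The remaining adjoint cannot be removed, since Standard Model (SM) singlets in smaller representations leave $SU(5)$ unbroken.

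Several ingredients are known. The Higgs sector is built on that of Barr and Raby~\cite{BR}, and the inflationary trajectory is of the shifted hybrid type~\cite{shifted}. Condensates in string cores go back to Witten~\cite{Witten}. The closest earlier idea is that of Vachaspati and Watkins~\cite{VW}, who improved the stability of embedded strings with bound states of an extra scalar. Our condensate differs in that it breaks the non-Abelian gauge symmetry in the core. The cored strings of Ref.~\cite{cores} have a doublet condensate and need an adjoint VEV in the vacuum. The logarithmic tension of strings on flat directions is due to Yung and Evlampiev~\cite{Yung}.

\textbf{SO(10) model building:--}
The Higgs sector consists of $45_H$, two pairs $16_H+\overline{16}_H$ and $16'_H+\overline{16}{}'_H$, two vectors $10_{1H},10_{2H}$, and singlets $X_1,X_2,Z,Z'$. Its superpotential is the sum of
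\begin{align}
W_\mathrm{GUT}&=\frac m2\,\mathrm{Tr}\,45_H^2+\frac{m}{4a^2}\,\mathrm{Tr}\,45_H^4,\nonumber\\
W_\mathrm{Inflation}&=X_1(\overline{16}_H16_H-M^2)+\frac{2X_2}{a^3}\,\Pf 45_H,\nonumber\\
W_\mathrm{Mixed}&=h\,\overline{16}{}'_H(\sqrt2\,45_H+Z)16_H\nonumber\\
&\quad+h'\,\overline{16}_H(\sqrt2\,45_H+Z')16'_H,\nonumber\\
W_\mathrm{DTS}&=\gamma\,10_{1H}45_H10_{2H}+m_{10}\,10_{2H}^2 .\label{eq:W}
\end{align}
For $45_H=i\tau_2\otimes\mathrm{diag}(a_1,\dots,a_5)$ the $a_i$ are canonically normalized, $\Pf45_H=a_1\cdots a_5$, and $45_H$ acts on spinors with eigenvalues $\frac12(\pm a_1\cdots\pm a_5)$.

Apart from the term containing $X_2$, this is the $B-L$ model of Ref.~\cite{AHSS}. As there, unlisted operators are taken to be absent, a choice preserved by the non-renormalization theorem. The kinetic terms of $Z,Z'$ have coefficients $\zeta,\zeta'$, and we allow kinetic mixing between $X_1$ and $X_2$. A triangular transformation to canonical fields $X,S$, together with a shift of $S$, gives
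\begin{align}
X_1=\lambda X,\qquad X_2=m+\lambda cX+\eps S.
\end{align}
We take $\lambda,c,\eps,M$ positive and define $b_0=M/\sqrt c$. Our small parameter is $\eps$. It is small when one combination of $X_1,X_2$ has a large kinetic term.

$\bullet$\,\textbf{Vacuum and DTS:} The Pfaffian and its gradient vanish on matrices of rank six. The new term therefore leaves intact the SUSY vacuum
\begin{align}
\langle45_H\rangle=i\tau_2\otimes\mathrm{diag}(a,a,a,0,0),
\end{align}
with $\langle16_H\rangle=\langle\overline{16}_H\rangle=M$ along $\nu^c$, $Z=Z'=-3a/\sqrt2$, and vanishing $X$ and primed spinors. This holds for all values of the couplings and of $S$. One pair of Higgs doublets is thus massless without any cancellation between parameters. The Yukawa sector, the seesaw mechanism and the suppression of $d=5$ proton decay by an effective triplet mass $\sim a^2/m_{10}$ are those of the $B-L$ model~\cite{AHSS,BR}.

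$\bullet$\,\textbf{Light fields:} Let $T$ and $T_L$ be the $SU(2)_R$ and $SU(2)_L$ triplets in $45_H$, so that $a_{4,5}=(T_3\pm T_{L3})/\sqrt2$, and write $T^2=T_aT_a$. Their mass terms are
\begin{align}
W\supset(X_2-m)\,T^2-(X_2+m)\,T_L^2 .
\end{align}
Near $X_2=m$ the field $T$ is light, while $T_L$ and the color octet have mass $4m$. In the spinors, $W_\mathrm{Mixed}$ gives masses of order $ha$ or $h'a$ to everything except the color-singlet $SU(2)_R$ doublets $\chi,\cb,\chi',\cb'$. For $M,b_0\ll m,a$ we obtain an $SU(2)_R\times U(1)_{B-L}$ theory with
\begin{align}
W_\mathrm{eff}&=\lambda X(\cb\chi+cT^2-M^2)+\eps\,[ST^2+w(T^2)]\nonumber\\
&\quad+h\,\cb'(\bT+z)\chi+h'\,\cb(\bT+z')\chi'.\label{eq:eff}
\end{align}
Here $\bT=\tau\cdot T$ and $z^{(\prime)}=Z^{(\prime)}+3a/\sqrt2$. The quartic term $\eps w=(\frac14-\frac38)\,m(T^2)^2/a^2$ comes from $\mathrm{Tr}\,45_H^4$ and from integrating out the $B-L$ component of $45_H$. We count it as $O(\eps)$, which is justified for $mb_0/a^2\lesssim\eps$.

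The Higgs and gauge multiplets of this theory that carry SM charges are all singlets of hypercharge $\pm1$. There are two vector multiplets and six chiral multiplets. Their contributions to the hypercharge beta function, $-3\cdot2+6$, cancel. One-loop unification thus depends on their mass ratios but not on $M/a$.

$\bullet$\,\textbf{Inflation:} At $\chi=\cb=0$ the conditions $F_X=0$ and $F_S=0$ are incompatible. Minimizing $\lambda^2|cT^2-M^2|^2+\eps^2|T^2|^2$ gives
\begin{align}
T^2=\frac{b_0^2}{1+\eps^2/\lambda^2c^2},\qquad
V_\mathrm{inf}=\frac{\eps^2b_0^4}{1+\eps^2/\lambda^2c^2}.
\end{align}
The condition $F_T=0$ sets $X_2\simeq m$. The other combination of $X$ and $S$, as well as $z$ and $z'$, are flat at tree level. For the two doublet components, let $\omega^{(\prime)}=z^{(\prime)}\pm\sqrt{T^2}$. Each has the quadratic potential
\begin{align}
V_2&=|\lambda X\chi+h'\omega'\chi'|^2+|\lambda X\cb+h\omega\cb'|^2\nonumber\\
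&\quad+|h\omega\chi|^2+|h'\omega'\cb|^2-\frac{2V_\mathrm{inf}}{M^2}\,\re\cb\chi .
\end{align}
For $\omega\omega'\neq0$ the primed fields can cancel the first line. A tachyon therefore appears exactly when $|hh'\omega\omega'|<V_\mathrm{inf}/M^2$. Hybrid inflation takes place outside this region and ends on entering it. As in Ref.~\cite{AHS}, the slope must come from loop and K\"ahler corrections, which we do not fit to data.

During inflation the unbroken group is $SU(3)_C\times SU(2)_L\times U(1)_R\times U(1)_{B-L}$. All monopoles are diluted, and the direction of $T$ is homogeneous. At the waterfall one component of $\chi$ condenses with a random phase, so strings form by the usual Kibble mechanism. Away from the strings, $F_S$ then drives $T$ to zero. The lemma below shows that Eq.~\eqref{eq:eff} has no SUSY vacuum with $T\neq0$. It remains to show that the strings survive the disappearance of this VEV.

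\textbf{String stability:--}
For $\eps=0$ the potential vanishes along the arc
\begin{align}
\chi=\cb^\dagger=\begin{pmatrix}M\cos\alpha\\0\end{pmatrix},\quad
T_3=-z=-z'=b_0\sin\alpha,\label{eq:arc}
\end{align}
which joins the vacuum, $\alpha=0$, to the inflationary point, $\alpha=\pi/2$. Its length in field space is
\begin{align}
d=\int_0^{\pi/2}\!\!d\alpha\,\sqrt{2M^2\sin^2\!\alpha+(1+\zeta+\zeta')b_0^2\cos^2\!\alpha}\,.
\end{align}
The $W_R$ boson is massive everywhere on the arc, since $\chi$ and $T$ never vanish together. We now turn this observation into a conserved charge.

Write $\phi=(\chi,\cb,T)$. Let $U$ be the sum of the $D$-term potential and the $F$-term potentials of $X,\chi',\cb',z,z'$. It does not depend on $\eps$, and the full potential obeys $V\ge U+\eps^2|T^2|^2$.

\emph{Lemma.} Suppose that $U\to0$ along a sequence in which $\phi$ converges, the other fields being arbitrary. Then the limit lies in the closed set $\Sigma$ on which $\cb\chi+cT^2=M^2$ and either

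(i) $\chi\ne0$, $\cb$ equals $\chi^\dagger$ up to a phase, and $T=b\,\chi^\dagger\tau\chi/|\chi|^2$ for some complex $b$; or

(ii) $\chi=\cb=0$.

\emph{Proof.} The constraint is $F_X=0$. The $F$-term of $\cb'$ bounds the part of $\bT\chi$ orthogonal to $\chi$. In the limit, $\chi$ is therefore zero or an eigenvector of $\bT$, which implies $|\bT^\dagger\chi|\ge|\bT\chi|$. Likewise $|\cb\bT^\dagger|\ge|\cb\bT|$. The $F$-terms of $z,z'$ give $\cb'\chi\to0$ and $\cb\chi'\to0$. The $D$-terms give $\Delta\to0$, where
\begin{align*}
\Delta=\chi\chi^\dagger-\cb^\dagger\cb+\chi'\chi'^\dagger-\cb'^\dagger\cb'+\tfrac12[\bT,\bT^\dagger].
\end{align*}
Dropping terms of definite sign, we find
\begin{align*}
\chi^\dagger\Delta\chi&\ge|\chi|^4-|\cb\chi|^2-o(1),\\
-\cb\Delta\cb^\dagger&\ge|\cb|^4-|\cb\chi|^2-o(1).
\end{align*}
In the limit, both $|\chi|^2$ and $|\cb|^2$ are thus at most $|\cb\chi|$. By the Cauchy--Schwarz inequality, $\cb$ equals $\chi^\dagger$ up to a phase. If $\chi\neq0$, it is then an eigenvector of both $\bT$ and $\bT^\dagger$, which gives (i). $\blacksquare$

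The points of $\Sigma$ with $T^2=0$ form the single orbit $T=0$, $\cb=\chi^\dagger$, $|\chi|=M$. This is the DW vacuum.

Consider smooth configurations of all fields of Eq.~\eqref{eq:eff}, gauge fields included, on the plane transverse to a string. We assume no symmetry. We require only that outside some disc the configuration is a vacuum with a fixed value $S=S_\infty$. Deformations are taken to be continuous in the fields and their first derivatives, and to occur inside a bounded region. Let $E$ be the static energy per unit length, and set
\begin{align}
L=\ln\frac1\eps,\qquad \mu_+=\frac{2\pi d^2}{L},\qquad d_0^2=2M^2+b_0^2 .
\end{align}

\emph{Theorem.} Fix $k>1$, the polynomial $w$, and all parameters other than $\eps$. For sufficiently small $\eps$, every configuration with $E\le k\mu_+$ carries an integer $N$ with the following properties.

(a) $N$ vanishes in the vacuum and is constant under deformations that keep $E\le k\mu_+$.

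(b) There is a configuration with $N=1$ and $E=\mu_+(1+o(1))$.

(c) If $N\neq0$, then $E\ge(2\pi d_0^2/L)(1-o(1))$.

\emph{Proof.} We read off a lattice topological charge~\cite{Luscher} on a grid chosen by averaging, a device familiar from the theory of Sobolev maps~\cite{White}. Set $M=1$ and $\delta^2=3k\mu_+$, so that $\delta\to0$ as $\eps\to0$. Constants $C$ do not depend on $\eps$.

\emph{1. Grids.} Call a translate of the unit square grid good if the energy density, integrated along all its lines, is less than $\delta^2$. The average of this integral over translations is $2E<\delta^2$, so good grids exist. On each edge of a good grid, $\int|D\phi|<\delta$ by the Cauchy--Schwarz inequality, and $V<\delta^2$ at some point.

\emph{2. Field range.} Let $u(x)$ be the distance from $\phi(x)$ to the vacuum orbit. It is gauge invariant and has compact support, and $|\nabla u|\le|D\phi|$. Fix $u_0>0$. By the lemma, $U+|T^2|^2$ has a positive lower bound $\nu^2$ on the shell $u_0/2\le u\le u_0$. Hence $V\ge\eps^2\nu^2$ there. Let $\pi r_0^2$ be the area of $\{u>u_0\}$. The coarea formula and the isoperimetric inequality give
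\begin{align*}
E\ge2\!\int\!|\nabla u|\sqrt V\ge2\eps\nu\!\int_{u_0/2}^{u_0}\!\!dt\;\mathrm{Per}\{u>t\}\ge2\pi\eps\nu u_0r_0 ,
\end{align*}
so $r_0\le C/\eps$.

Suppose that $u=u_*$ at a point of a good grid. Then $u\ge u_*-\delta$ on the edge through that point. At least half of the unit segments perpendicular to this edge in an adjacent plaquette carry energy at most $2E$. Hence $u\ge u_*-2\delta$ on an area of at least $1/2$. Symmetric decreasing rearrangement does not increase $\int|\nabla u|^2$~\cite{LL}. A radial function that drops by $v$ between radii $r_1$ and $r_0$ has gradient energy at least $2\pi v^2/\ln(r_0/r_1)$. With $\pi r_1^2=1/2$ we obtain
\begin{align}
u_*\le u_0+2\delta+\sqrt{E\,(L+C)/2\pi}\,.\label{eq:range}
\end{align}
Thus $\phi$ is bounded on good grids, uniformly in $\eps$. By step 1 and the lemma, it lies within $o(1)$ of $\Sigma$ on the whole grid.

\emph{3. A direction in $SU(2)_R$.} Put $j=\chi^\dagger\tau\chi$ and
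\begin{align*}
Q_{ab}=j_aj_b+\re(T_aT_b^*).
\end{align*}
In case (i), $Q$ has rank one. In case (ii), $T^2=b_0^2$ implies $\re T\perp\im T$ and $|\re T|^2-|\im T|^2=b_0^2$. In both cases the largest eigenvalue of $Q$ is simple. Near any bounded part of $\Sigma$, its unit eigenvector $\pm n$ is therefore a smooth, gauge covariant function of $\phi$. It follows that $\int|Dn|\le C\delta$ on each edge.

The gauge holonomy around a plaquette differs from unity by at most $C\int|B|\le C\delta$, where $B$ is the magnetic field in the plaquette. So $n$ cannot change sign around a plaquette, and its sign can be chosen continuously on the grid. We fix it by $n=j$ in the exterior vacuum.

\emph{4. The charge.} The projector $P=\frac12(1+\tau\cdot n)$ selects a complex line in doublet space, with connection $PD$. By step 3, the holonomy of this connection around a plaquette is $e^{i\theta_\Box}$ with $|\theta_\Box|\le C\delta$. Define
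\begin{align}
N=\frac1{2\pi}\sum_\Box\theta_\Box .
\end{align}
The product of all $e^{i\theta_\Box}$ is the holonomy around a large square. This equals one, because $\chi=P\chi$ is covariantly constant and nonzero there. Hence $N$ is an integer.

Given two good grids, the same estimates hold on the rectangles of their union. Each $\theta_\Box$ equals the sum of at most four rectangle angles modulo $2\pi$. The equality is exact because all these angles are small. So $N$ does not depend on the grid. Under a small deformation a good grid stays good and each $\theta_\Box$ varies continuously. This proves (a).

\emph{5. Upper bound.} Let $g_Z$ be the coupling of the upper component of $\chi$ to the neutral gauge boson that it makes massive. Inside the radius $R=L$, take $\alpha=\pi/2$ in Eq.~\eqref{eq:arc} and a uniform flux $2\pi/g_Z$. Between $R$ and $R'=1/(\eps L)$, follow the arc at constant speed in $\ln r$, with a unit winding of $\chi$ that is compensated by the gauge field. Set $X=\chi'=\cb'=0$ and $S=S_\infty$. Only $F_S$ and $F_T$ are nonzero, and both are $O(\eps)$. Therefore
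\begin{align}
E=\frac{2\pi}{g_Z^2R^2}+\frac{2\pi d^2}{\ln(R'/R)}+O(\eps^2R'^2),\label{eq:trial}
\end{align}
which is $\mu_+(1+o(1))$. Smoothing the junctions costs arbitrarily little. Since $n$ is constant, $N$ counts the flux quanta, and $N=1$ for one of the two orientations. This proves (b).

\emph{6. Lower bound.} Points of type (ii) have $u\ge d_0$. Suppose that $u<d_0-\eta$ on a good grid, for some fixed $\eta>0$. Then $\phi$ stays near a compact subset of (i). By continuity from the exterior, $n\simeq j/|j|$, so $P\chi$ is bounded away from zero. The covariant phase change of $P\chi$ around a plaquette is small, and it cancels $\theta_\Box$ modulo $2\pi$, hence exactly. Each edge occurs twice with opposite orientations, so $N=0$. If $N\neq0$, Eq.~\eqref{eq:range} therefore applies with $u_*\ge d_0-\eta$. Since $\eta$ and $u_0$ are arbitrary, (c) follows. $\blacksquare$

Classical evolution conserves the total energy, which bounds $E$. A straight string with total energy per length below $k\mu_+$ can therefore never unwind, and by (c) it cannot lose its tension by spreading out. We may also apply (a) with the coordinate along the string as the deformation parameter. A string can then end only if some cross section has $E>k\mu_+$. Since $k$ is arbitrary, the ratio of the barrier to the tension diverges as $\eps\to0$.

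\textbf{Gravitational wave signals:--}
The GW spectrum is determined by the tension $\mu$ and by the exponent $\kappa$ in the decay rate per length, $\Gamma\sim\mu\,e^{-\pi\kappa}$~\cite{BDS}. We compute both at leading order in the large logarithms. These are semiclassical approximations and are not part of the theorem.

$\bullet$\,\textbf{Tension:} The theorem places $\mu$ between $2\pi d_0^2/L$ and $2\pi d^2/L$, and the two values agree for $b_0\ll M$. Outside the core the fields follow the arc~\eqref{eq:arc}, as for the Abelian strings of Ref.~\cite{Yung}. The arc length $\sigma$, measured from $\alpha=\pi/2$, is harmonic for $R\ll r\ll R'$. Hence
\begin{align}
\sigma=q\ln\frac rR,\qquad q=\frac dL,\qquad\mu=\frac{2\pi d^2}{L}.\label{eq:tail}
\end{align}
Minimizing Eq.~\eqref{eq:trial} gives the core radius $R\sim1/(g_Zq)$. With $g$ the $SU(2)_R$ coupling, the $W_R$ mass in the core is $\sqrt2gb_0\equiv gqy$. Its size relative to $1/R$ is thus measured by
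\begin{align}
y=\sqrt2\,b_0L/d .
\end{align}
The scale $M$ cancels in $y$. For $b_0\ll M$ one has $y\simeq L/\sqrt c$.

$\bullet$\,\textbf{Core:} The theorem keeps $c$ fixed, so that $y\to\infty$. We now show that the charged modes, which destroy the embedded string, are already stable for $y$ of order one. Up to corrections of relative order $q^2/M^2\sim1/L^2$, the core has $T_3=-z=-z'=b_0$ and vanishing $F$- and $D$-terms. The doublet $\psi=(\chi+\cb^\dagger)/\sqrt2$ has upper component $\psi_1=f(r)e^{i\vartheta}$. The vortex equations are
\begin{align}
(rf')'=\frac{p^2f}{r},\quad p'=-g_ZrB,\quad B'=-\frac{2g_Zpf^2}{r}.
\end{align}
Here $p$ decreases from $1$ to $0$, $B$ decreases from $B_0$ to $0$, and $rf'$ increases from $0$ to $q$. We need two bounds,
\begin{align}
B_0\le4g_Zq^2,\qquad|D\psi_1|^2\le3B_0^2 .\label{eq:core}
\end{align}

The function $v=rf'-pf$ obeys $v'=-pv/r+g_ZrBf$ and $v(0)=0$, so $v\ge0$. It follows that $pf\le q$ and $B'\ge-g_Z(f^2)'$. Hence $B\ge B_0-g_Zq^2/p^2$. The vortex equations also give $(r^2f'^2-p^2f^2+\frac12r^2B^2)'=rB^2$, which integrates to $g_Zq^2=\int_0^1B\,dp$. Put $\beta=B_0/(g_Zq^2)\ge1$ and insert the lower bound on $B$ for $p>\beta^{-1/2}$. This yields $1\ge(\sqrt\beta-1)^2$, which is the first bound.

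Since $p\le1$, we have $[r(rf'-f)]'\le0$. Thus $f'\le f/r\le f'(0)$ and $|D\psi_1|^2\le2f'(0)^2$. With $s=g_ZB_0r^2/2$ we have $p\ge1-s$, and $v\ge0$ then gives $f^2\ge f'(0)^2r^2e^{-s}$. Integrating the equation for $B'$ yields
\begin{align*}
B_0^2\ge2f'(0)^2\int_0^1(1-s)e^{-s}ds=2f'(0)^2/e,
\end{align*}
which proves the second bound.

Now consider fluctuations of nonzero hypercharge, in the gauge $\re T_{1,2}=0$. Let $\mathcal W_i$ be the charged gauge field and $\xi=\psi_2$, and let $h$ denote the smaller of $|h|$ and $|h'|$. After dropping squares, the second-order energy density is at least
\begin{align*}
\Big(2g^2b_0^2-\frac{g^2B}{2g_Z}\Big)|\mathcal W|^2-\sqrt2g|D\psi_1||\mathcal W||\xi|+4h^2b_0^2|\xi|^2 .
\end{align*}
The bracket contains the mass from $|DT|^2$ and the magnetic moment term~\cite{AO}. The cross term comes from $|D\psi|^2$, and the last term from the $F$-terms of $\chi'$ and $\cb'$. Minimizing over $|\xi|$ and using Eq.~\eqref{eq:core}, we find that the core has no charged negative mode if
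\begin{align}
y^2\ge2+\frac{12g_Z^2}{h^2y^2}.\label{eq:crit}
\end{align}
SO(10) gives $g_Z^2=5g^2/8$. Thus $y\ge2$ suffices when $h\ge g$, and the bound tends to $\sqrt2$ at large $h$. The condition is sufficient and need not be necessary.

$\bullet$\,\textbf{Decay rate:} The string breaks by nucleating $SU(2)_R$ monopoles in its own condensate. Their mass is $m_M=4\pi c_M\sqrt2b_0/g$, with $1\le c_M\lesssim1.8$~\cite{mono}. For $y\gg1$ the bounce is a hole of radius $\rho$ in the worldsheet, bounded by a monopole worldline~\cite{PV}.

For $R\ll\rho\ll R'$, only part of the tail~\eqref{eq:tail} can relax. The hole removes a source for $\sigma$ of strength $2\pi q$ per unit area. The resulting harmonic shift is $\delta\sigma=q\ln(\rho/R)+O(q)$ on the hole. It lowers the action by $\int|\nabla\delta\sigma|^2=\pi\rho^2\cdot2\pi q\,\delta\sigma$. Hence
\begin{align}
S_B(\rho)=2\pi\rho\,m_M-2\pi^2q^2\rho^2\ln(\rho/R).
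\end{align}
The Coulomb energy of the unconfined hypercharge flux adds a subleading term of order $1/g^2$. The extremum lies at $\rho\simeq m_M/(2\pi q^2\ell)$, where $\ell=\ln(\rho/R)\simeq\ln y$. It gives
\begin{align}
\kappa=\frac{S_B}{\pi}\simeq\frac{8\pi c_M^2}{g^2}\,\frac{y^2}{\ell}=\frac{m_M^2}{\mu}\,\frac L\ell ,\label{eq:kappa}
\end{align}
with relative corrections of order $1/\ell$. The familiar value $m_M^2/\mu$, derived for type-I strings in Ref.~\cite{SY}, would be recovered for $\rho>R'$. That does not happen here, because $\rho/R\sim y/\ell$ and $y<\sqrt2L$.

$\bullet$\,\textbf{Comparison with PTA data:} The data prefer $\sqrt\kappa\simeq8$, and ground-based limits favor $G\mu\lesssim10^{-7}$~\cite{NG,AHSS}. Equation~\eqref{eq:tail} gives
\begin{align}
d\simeq3.8\times10^{15}\,\mathrm{GeV}\,\Big(\frac{G\mu}{10^{-7}}\Big)^{1/2}\Big(\frac L6\Big)^{1/2}.
\end{align}
Since $8\pi/g^2\simeq50$, Eq.~\eqref{eq:kappa} places the preferred exponent at $y$ of order one. For example, $L=6$ and $y=1$ correspond to $M\simeq2.7\times10^{15}$~GeV and $b_0\simeq4\times10^{14}$~GeV. With $a=2\times10^{16}$~GeV and $m\simeq2\times10^{15}$~GeV, the conditions behind Eq.~\eqref{eq:eff} hold, though with modest margins.

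At such $y$ the logarithm $\ell$ is not large, so the PTA window is located only up to a factor of order one. It may lie below the sufficient bound~\eqref{eq:crit}. The thin-string estimate used for two adjoints has a similar limitation~\cite{Chitose,DH}. However, $\kappa$ grows without bound at large $y$, while $y\to0$ returns the unstable embedded string. If $\kappa$ falls continuously to zero at the onset of the instability, the PTA value is attained by a classically stable string. Lattice results for the $SU(2)$ model support this behavior~\cite{DH}, but we have not proved it here.

The scenario also needs an assumption about SUSY breaking, which fixes the flat direction $S$. Inflation leaves $X_2\simeq m$, and soft terms must keep it within about $\eps M$ of this value. In the example, this is a coincidence at the level $\eps M/m\sim3\times10^{-3}$. It concerns only the survival of the strings, since DTS holds for every $S$.

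\textbf{Conclusions:--}
We have shown that metastable CSs do not single out two adjoints among SUSY SO(10) models with small representations and natural DTS. One adjoint suffices if a singlet couples to its Pfaffian. The missing DW VEV is then present during inflation and in the string cores, and absent in the vacuum. For a small singlet coupling, we proved classical stability in the effective theory and bounded the tension from both sides. We also obtained an explicit stability condition for the core and the leading-logarithmic decay exponent. A precise fit to the PTA signal requires a numerical bounce at $y\sim1$. That computation, the stabilization of $S$, and fits of the inflationary and unification observables remain to be done.

\end{document}
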